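\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Mass generation and critical prewetting\\ for interfaces with arbitrary convex interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a real-valued interface over $\Z^d$, $d\ge2$, with an arbitrary even convex interaction, hard constraints included, pushed against a hard wall by a field $\lambda$. We prove that correlations decay exponentially, and that the distance over which boundary conditions are felt is $\lambda^{-1/2}$ up to powers of $|\log\lambda|$. This exponent depends neither on the interaction nor on the dimension, although the thickness of the layer does.

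We also prove exponential decay between two walls, for all such interactions and all widths. Up to powers of the width, the mass is at least the square root of the pressure, and this bound is attained in two dimensions and for uniformly convex interactions.
\end{abstract}

\section{Introduction and results}

\subsection{Critical prewetting for convex interactions}

An interface pushed against a wall by a weak field is well understood when it is a line. Its height, its correlation length and its scaling limit are the same for a large class of random walks~\cite{HV,ISV} and for the planar Ising model~\cite{IOSV}. For surfaces, Velenik~\cite{V} found the order of the height when the interaction is uniformly convex. He raised the question of universality, and left open the estimation of the mass of a confined non-Gaussian surface. We address both questions for all convex interactions.

Let $d\ge2$. Let $\UU:\R\to[0,\infty]$ be even, convex, lower semicontinuous, finite near $0$ and not identically zero, with $\UU(0)=0$. We call $\UU$ \emph{uniformly convex} if it is $C^2$ with $\UU''$ bounded away from $0$ and $\infty$, as in~\cite{V}. We call it \emph{hard} if it is infinite outside a bounded interval. Examples outside the first class are $|x|^q$ for $q\ge1$, $q\neq2$, and the potential $\infty\cdot1_{\{|x|>1\}}$, which describes uniform Lipschitz functions. On $\Lambda_N=\{-N,\dots,N\}^d$, with $X\equiv s\ge0$ outside, consider
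\[
\PP^s_{N,\lambda}(\dd X)\propto\exp\Bigl\{-\sum_{\langle i,j\rangle\cap\Lambda_N\ne\emptyset}\UU(X_i-X_j)-\lambda\sum_{i\in\Lambda_N}X_i\Bigr\}\prod_{i\in\Lambda_N}1_{\{X_i\ge0\}}\dd X_i\,.
\]
Distances are measured in the supremum norm. Constants $c,C>0$ depend only on $d$ and $\UU$, and may change from line to line.

There are two natural correlation lengths. One is the inverse of the \emph{mass} of an infinite-volume state,
\[
m=\liminf_{n\to\infty}-\tfrac1n\log\cov(X_0,X_{ne_1})\,.
\]
The other is the distance needed to forget a raised boundary condition,
\[
\xi(\lambda)=\min\bigl\{L\ge1:\ \EE^{A|\log\lambda|}_{L,\lambda}(X_0)-\EE^0_{L,\lambda}(X_0)\le1\bigr\}\,,
\]
where $A$ is a sufficiently large constant.

\begin{theorem}\label{thm:main}
There is $\lambda_0>0$ such that the following holds for $0<\lambda<\lambda_0$.
\begin{enumerate}
\item As $N\to\infty$, $\PP^0_{N,\lambda}$ converges to a translation-invariant Gibbs measure $\PP_\lambda$. If $f,g$ are bounded local functions, $f$ depends on the heights in $S$, and $g$ on heights at distance at least $n$ from $S$, then
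\[
|\cov_\lambda(f,g)|\le C|S|\,\|f\|_\infty\|g\|_\infty\exp\bigl\{-n\lambda^{1/2}|\log\lambda|^{-C}\bigr\}\,.
\]
The mass satisfies $m(\lambda)\ge\lambda^{1/2}|\log\lambda|^{-C}$.
\item $c\lambda^{-1/2}\le\xi(\lambda)\le\lambda^{-1/2}|\log\lambda|^C$.
\item If $d=2$, or if $\UU$ is uniformly convex, then $m(\lambda)\le\lambda^{1/2}|\log\lambda|^C$. In all cases $m(\lambda)\le\lambda^{1/d}|\log\lambda|^C$.
\end{enumerate}
\end{theorem}

\begin{remark}
When $d\ge3$ and $\UU$ is not uniformly convex, we identify the exponent of $\xi$, but our two bounds on $m$ do not match. We do not treat the pinning potential or the nonlinear external potentials allowed in~\cite{V}.
\end{remark}

The thickness $h(\lambda)=\EE_\lambda(X_0)$ is always logarithmic, but its precise order is not universal.

\begin{theorem}\label{thm:height}
For $\lambda<\lambda_0$,
\[
c\Bigl(\frac{|\log\lambda|}{\log|\log\lambda|}\Bigr)^{1/d}\le h(\lambda)\le C|\log\lambda|\,.
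\]
If $\UU$ is hard and $d\ge3$, then $h(\lambda)\le C|\log\lambda|^{1/d}$.
\end{theorem}

For comparison, uniformly convex interactions give $|\log\lambda|$ when $d=2$ and $|\log\lambda|^{1/2}$ when $d\ge3$~\cite{V}.

\medskip
In the physical picture, $X$ is the surface of a film of an unstable phase which coats a wall, and $\lambda$ is the distance to phase coexistence. Critical prewetting is the divergence of the thickness and of the correlation length as $\lambda\to0$. For short-range forces the predicted exponent of the correlation length is $1/2$~\cite{Li}. Theorem~\ref{thm:main} shows that convexity alone is enough to produce it.

\subsection{The interface between two walls}

Now let $\lambda=0$ and restrict the heights to $[0,H]$. We normalize $H\ge2$, which is no restriction since the heights can be rescaled.

For the Gaussian interaction, exponential decay goes back to McBryan and Spencer~\cite{MS}, and the mass was estimated in~\cite{BEF,Sa1,Sa2}. When $\UU''$ is bounded, a spectral gap which is exponentially small in $H^2$ follows from Klartag's Poincar\'e inequality on the cube~\cite{Kl}. Recently, Mihailescu and Peled~\cite{MiP} proved uniqueness of the Gibbs measure for every finite even convex interaction, and left exponential decay open. The next theorem answers their question, with a rate.

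\begin{theorem}\label{thm:slab}
For every $H\ge2$ there is a unique Gibbs measure. Let the pressure $p$ be the value at $0$ of the density of $X_0$. Then $p\ge\exp\{-CH^d\log H\}$ and, for $f,g$ as above,
\[
|\cov(f,g)|\le C|S|\,\|f\|_\infty\|g\|_\infty\exp\bigl\{-n\,p^{1/2}H^{-C}\bigr\}\,.
\]
In particular $m\ge p^{1/2}H^{-C}$. If $d=2$, or if $\UU$ is uniformly convex, then $m\wedge1\le p^{1/2}H^C$. In all cases $m\wedge1\le p^{1/d}H^C$.
\end{theorem}

\begin{remark}
The pressure is nonincreasing in $H$, and $\int_H^\infty p$ is the free energy cost of the confinement per site. For uniformly convex $\UU$ and large $H$, \cite[Theorem~2]{V} shows that minus the logarithm of this cost is of order $H$ if $d=2$, and of order $H^2$ if $d\ge3$. The same then holds for $-\log p$, and hence for $-\log m$. This extends the Gaussian mass estimate of~\cite{BEF} to the class considered in~\cite{V}.
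\end{remark}

The main step is to derive a spectral gap from the pressure alone. When the forces acting on all sites are added, the interaction cancels and only the force of the walls remains. We replace this identity by a sum of bounded, conditionally centered local terms, and deduce a gap $pH^{-C}$ for a block dynamics. No regularity of $\UU$ is needed.

Several other ingredients are borrowed. Testing a monotone dynamics against a linear function is in the spirit of Wilson~\cite{Wi}. The square root comes from Chebyshev polynomials, as in Carne~\cite{Ca} and Gosset--Huang~\cite{GH}. We pass to large volumes by a finite-size criterion, as in~\cite{MO}, using Sheffield's cluster swapping~\cite{Sh} and a monotonicity of the kind used in~\cite{AHP}. We also need auxiliary tail bounds for the surface without walls. These combine decimation~\cite{BLL}, the strategy of Magazinov and Peled~\cite{MaP}, and the use of the Pr\'ekopa--Leindler inequality in~\cite{Mau,BoL}.

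\section{Proofs}

\subsection{Preliminaries}

Put $w=e^{-\UU}$ and fix $\delta\in(0,1]$ with $\UU(2\delta)\le1$. A superscript $H$, as in $\PP^{s,H}_{L,\lambda}$, indicates a ceiling at height $H$. On a torus $T$ of side $N$, the corresponding measures are $\PP_{T,\lambda}$ and $\PP^H_{T,\lambda}$. The partition function of the first is $Z_{T,\lambda}$. We write $\nu$ for the measure on $\R^T$ modulo constants with neither walls nor field, and $Z_T$ for its partition function with one height fixed. Unless stated otherwise, $N$ is large and divisible by all the integers that we need. The density of $X_i$ is $\rho_i$, and $\rho_i(0)$ is the \emph{floor density}. Standard tools, labelled (A1)--(A6), are collected in the appendix.

The theorems are deduced from the following two propositions.

\begin{proposition}\label{prop:finite}
Let $H\ge2$, $\lambda\in[0,1]$, $p\in(0,1]$ and $L\ge p^{-1/2}(H+|\log p|)^C$. Suppose that $\PP^H_{T,\lambda}$ has floor density at least $p$, for some torus of side larger than $2L+2$. Then
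\[
\sup_t\bigl|\PP^{H,H}_{L,\lambda}(X_0>t)-\PP^{0,H}_{L,\lambda}(X_0>t)\bigr|\le L^{-3d}\,.
\]
\end{proposition}

By~\eqref{eq:contact}, the hypothesis always holds with $p=\lambda$ when $\lambda>0$.

\begin{proposition}\label{prop:free}
There is an even integer $b$ such that the following holds, with $\cC=b\Z^d$, whenever $N\ge C$ is a multiple of $b$.
\begin{enumerate}
\item Let $Q_1,\dots,Q_n$ be disjoint cubes of side $r\in[2,cN]$, and $i_k,j_k\in\cC\cap Q_k$. For $t\ge C\log r$,
\[
\nu(X_{i_k}-X_{j_k}>t,\ \forall k)\le e^{-ctn}\,.
\]
\item With $\nu$-probability at least $0.99$, the oscillation of $X$ over a given cube of side $r\in[2,N]$ is at most $C\log r$. If $\UU$ is hard and $d\ge3$, it is at most $C(\log r)^{1/d}$.
\item Let $L\ge1$ and $N\ge C(L+b)$. Let $u\in\cC$ be parallel to $e_1$, with $5L\le|u|\le5L+b$, and let $Y$ be the average of $X_{i+u}-X_i$ over $i\in\cC\cap\Lambda_L$. For $s\ge C\log N$,
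\[
\nu(Y\ge s/4,\ \osc_TX\le s)\le\exp\{-csL^{d-2}\}\,.
\]
\end{enumerate}
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:height}}

We bound $h_T=\EE_{T,\lambda}(X_0)$. The convergence $h_T\to h(\lambda)$ is proved in Subsection~\ref{ssec:main}. Let $H_\lambda=C|\log\lambda|^{1/d}$ if $\UU$ is hard and $d\ge3$, and $H_\lambda=C|\log\lambda|$ otherwise.

\begin{lemma}\label{lem:Z}
$Z_{T,\lambda}\ge Z_T\exp\{-C\lambda H_\lambda|T|\}$.
\end{lemma}

\begin{proof}
Let $R=\lceil\lambda^{-2}\rceil$, and let $\Gamma$ be the grid of sites with some coordinate divisible by $R$. It cuts $T$ into $n$ cells. Let $Z_0$ be the partition function of a cell with zero boundary condition, no wall and no field. As a function of the boundary condition, the partition function of a cell is even and log-concave, hence at most $Z_0$. Integrating along a spanning tree of $\Gamma$ gives $Z_T\le C^{|\Gamma|}Z_0^n$.

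Under $\nu$, given the boundary values $\tau$ of a cell, the field inside dominates the zero-boundary field raised by $\min\tau$. By Proposition~\ref{prop:free}(2) and symmetry, the zero-boundary field $X^0$ therefore satisfies $\max|X^0|\le H_\lambda/4$ with probability at least $1/2$.

Put $\epsilon=R^{-d}$. In $Z_{T,\lambda}$, restrict the heights on $\Gamma$ to $H_\lambda/2+\epsilon\zeta$ with $|\zeta_i|\le\delta$, and put $\zeta=0$ off $\Gamma$. In each cell substitute $X=H_\lambda/2+(1-\epsilon)X^0+\epsilon\zeta$, with $\max|X^0|\le H_\lambda/4$. By convexity, the interaction energy of $X$ in the cell exceeds that of $X^0$ by at most $C$. The Jacobian is at least $c$. Hence
\[
Z_{T,\lambda}\ge e^{-\lambda H_\lambda|T|}(c\epsilon)^{|\Gamma|}(cZ_0)^n\,.
\]
Since $|\Gamma|\le d|T|/R$, the claim follows.
\end{proof}

Integrating over the minimal height shows that, for every event $E$ depending only on the gradients,
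\begin{equation}\label{eq:transfer}
\EE_{T,\lambda}\bigl(1_Ee^{\frac\lambda2\sum_iX_i}\bigr)\le\frac{2}{\lambda|T|}\,\frac{Z_T}{Z_{T,\lambda}}\,\nu(E)\le e^{C\lambda H_\lambda|T|}\nu(E)\,.
\end{equation}
Jensen's inequality now gives $h_T\le CH_\lambda$, which proves both upper bounds.

\begin{lemma}\label{lem:cone}
Let $H\ge2$, $c_i=\delta|i|$ and $E=\{X_i\le H\vee c_i,\ \forall i\}$. Let $\mu$ be $\PP_{T,\lambda}$ or $\PP^H_{T,0}$. Its floor density is at least $\mu(E)\exp\{-CH^d\log H\}$.
\end{lemma}

\begin{proof}
With $\theta=\delta/H$, map $X\in E$ to $\tilde X_i=X_i\wedge(\theta X_i+(1-\theta)c_i)$. This map is injective, lowers the heights and changes at most $CH^d$ of them. Its Jacobian is at least $\theta^{CH^d}$. Moreover $|\nabla\tilde X|\le|\nabla X|\vee\delta$ on each edge, and $\tilde X_i\le c_i+\delta$. So all neighbors of $0$ lie below $2\delta$ with probability at least $\mu(E)\exp\{-CH^d\log H\}$. Given such neighbors, the density of $X_0$ at $0$ is at least $c$.
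\end{proof}

Take $H=2h_T+2$. By (A2), $\PP_{T,\lambda}(X_i>t)\le e^{1-t/h_T}$, so FKG gives $\PP_{T,\lambda}(E)\ge e^{-CH^d}$. The floor density equals $\lambda$ by~\eqref{eq:contact}. Thus $|\log\lambda|\le CH^d\log H$, which is the lower bound. \qed

\medskip
We shall also need to know that high sites are sparse. Let $\ell$ be the smallest multiple of $b$ with $\lambda\ell^d\ge1$.

\begin{lemma}\label{lem:high}
Let $t\ge C|\log\lambda|$, and let $i_1,\dots,i_n$ be at mutual distances larger than $\ell$. Then $\PP_{T,\lambda}(X_{i_k}>t,\ \forall k)\le e^{-ctn}$. The same holds for $\PP^0_{N,\lambda}$.
\end{lemma}

\begin{proof}
The second claim follows from the first by (A1). After discarding sites and translating, we may assume that all $i_k$ lie in $\cC$. Cut $T$ into $M=|T|/\ell^d$ cubes along the hyperplanes with a coordinate in $b/2+\ell\Z$. Reflections in these hyperplanes preserve $\cC$. By the chessboard estimate (A4), it suffices to bound by $e^{-ctM}$ the probability that $X_{j_Q}>t$ for one prescribed site $j_Q\in\cC$ in every cube $Q$.

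On this event there are two possibilities. Either in half of the cubes all sites of $\cC$ are above $t/2$, and then $\lambda\sum_iX_i\ge ctM$. Or half of the cubes contain some $j\in\cC$ with $X_{j_Q}-X_j>t/2$. By Proposition~\ref{prop:free}(1), the latter has $\nu$-probability at most $(2\ell^d)^Me^{-ctM}$. In both cases~\eqref{eq:transfer} gives the bound $\exp\{(C|\log\lambda|-ct)M\}$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:slab}}\label{ssec:main}

We treat the two models together.
\begin{itemize}
\item For Theorem~\ref{thm:main}, put $p=\lambda$, $\hh=|\log\lambda|$ and $s=A\hh$.
\item For Theorem~\ref{thm:slab}, put $s=\hh=H$, and let $p$ be, for now, the lower limit of the floor densities of $\PP^H_{T,0}$. Lemma~\ref{lem:cone} gives $p\ge\exp\{-CH^d\log H\}$. Log-concavity and symmetry give $p\le1/H$.
\end{itemize}
In both cases let $L=\lceil p^{-1/2}\hh^C\rceil$, with $C$ large.

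\subsubsection{Exponential decay}

We claim that the laws of $X_0$ in $\Lambda_L$ with boundary conditions $s$ and $0$ satisfy
\begin{equation}\label{eq:kolm}
\sup_t\bigl|\PP^s(X_0>t)-\PP^0(X_0>t)\bigr|\le2L^{-3d}\,.
\end{equation}
Between two walls this is Proposition~\ref{prop:finite}. In the prewetting case, (A1) and Lemma~\ref{lem:high} give
\begin{equation}\label{eq:tail}
\PP^s_{L,\lambda}(X_i>s+t)\le\PP^0_{L,\lambda}(X_i>t)\le e^{-ct}\qquad(t\ge s)\,.
\end{equation}
For $A$ large, the maximum thus exceeds $2s$ with probability at most $L^{-3d}$. Conditioned on the opposite event, $\PP^s_{L,\lambda}$ is dominated by $\PP^{2s,2s}_{L,\lambda}$, while $\PP^0_{L,\lambda}$ dominates $\PP^{0,2s}_{L,\lambda}$. So~\eqref{eq:kolm} follows from Proposition~\ref{prop:finite} with $H=2s$. Integrating~\eqref{eq:kolm} over $t\le2s$ and using~\eqref{eq:tail}, we also get $\xi(\lambda)\le L$.

Let $X,X'$ be independent. In the prewetting case, each has law $\PP_{T,\lambda}$ or $\PP^0_{N,\lambda}$, on a domain containing $\Lambda_n$. Between two walls, each may have any law satisfying the Gibbs property in $\Lambda_n$. Consider the associated edge percolation (A5). We show that
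\begin{equation}\label{eq:arm}
\PP(0\leftrightarrow\Lambda_n^{\rm c})\le Ce^{-cn/L}\,.
\end{equation}

Given an open path from $0$ to $\Lambda_n^{\rm c}$, let $x_1=0$, and let $x_{a+1}$ be the site following the last visit to $x_a+\Lambda_{2L+2}$. Keep the first $k=\lfloor n/(2L+3)\rfloor$ of these sites. There are at most $(CL^d)^k$ such sequences. The boxes $x_a+\Lambda_{L+1}$ are disjoint, and each $x_a$ is connected to the complement of $x_a+\Lambda_L$.

Call $a$ \emph{high} if $X$ or $X'$ exceeds $s$ somewhere on the outer boundary of $x_a+\Lambda_L$. This never happens between two walls. In the prewetting case, choose one such site for each high index. Since $\ell\le L$, a fixed fraction of these sites belong to the same copy and are at mutual distances larger than $\ell$. By Lemma~\ref{lem:high}, all indices in a set $I$ are high with probability at most $(CL^de^{-cs})^{|I|}\le L^{-3d|I|}$, if $A$ is large.

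Given both fields outside the boxes $x_a+\Lambda_L$, the connections inside them are independent. If $a$ is not high, its connection has probability at most $8L^{-3d}$, by~\eqref{eq:cross} and~\eqref{eq:kolm}. Summing over sequences and over $I$ gives the bound $(CL^{-2d})^k$, and~\eqref{eq:arm} follows.

By (A5) and~\eqref{eq:arm}, the box and torus measures converge to a common limit, in total variation on finite sets. Between two walls, every Gibbs measure equals this limit. The covariance bounds follow from~\eqref{eq:covswap}. By Lemma~\ref{lem:high} and the Cauchy--Schwarz inequality, they extend to the unbounded variables $X_i$, uniformly in $T$. Thus $h_T\to h(\lambda)$ and $m\ge c/L$. Finally, the floor density is the expectation of a bounded local function by (A1), so $p$ is the floor density of the limit.

\subsubsection{The lower bound on $\xi$}

Let $1\le L'\le1/\lambda$, and suppose that $\EE^s_{L',\lambda}(X_0)<s/4$. Take $u$, $Y$ and the smallest torus allowed in Proposition~\ref{prop:free}(3), with $L'$ in place of $L$. Let $Q=\Lambda_{2L'}$. Let $\mu$ be the measure on $[0,s]^T$ with field $\lambda$ on $Q$, field $-\lambda$ on $Q+u$, and no field elsewhere.

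For $i\in\Lambda_{L'}$, conditioning outside $i+\Lambda_{L'}$ and using (A1) gives $\mu(X_i)<s/4$. Symmetrically, $\mu(X_{i+u})>3s/4$. Since $Y\le s$, it follows that $\mu(Y\ge s/4)\ge1/3$.

The law of the gradients under $\mu$ has a density with respect to $\nu$ proportional to
\[
(s-\osc_TX)_+\exp\Bigl\{\lambda\sum_{i\in Q}(X_{i+u}-X_i)\Bigr\}\,.
\]
By Proposition~\ref{prop:free}(2), this density is at most $Ce^{C\lambda sL'^d}$. Proposition~\ref{prop:free}(3) then yields
\[
csL'^{d-2}\le C\lambda sL'^d+C\,,
\]
so $L'\ge c\lambda^{-1/2}$ when $\lambda$ is small. For smaller $L'$ we therefore have $\EE^s_{L',\lambda}(X_0)\ge s/4$, whereas $\EE^0_{L',\lambda}(X_0)\le C\hh$. With $A$ large, this proves $\xi(\lambda)\ge c\lambda^{-1/2}$.

\subsubsection{The upper bounds on the mass}

Write $G(j)=\cov(X_0,X_j)\ge0$ and $\bar m=m\wedge1$. By reflection positivity, $n\mapsto G(2ne_1)$ is log-convex, so $G(2ne_1)\le G(0)e^{-2\bar mn}$. By~\eqref{eq:CS}, every $g$ depending on sites with first coordinate at least $n$ satisfies
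\begin{equation}\label{eq:rp}
|\cov(X_0,g)|\le C\hh\,e^{-\bar mn}\|g\|_2\,.
\end{equation}

The sum rule~\eqref{eq:sumrule} reads $\sum_jt_j=1$, with $0\le t_j\le Cp\hh$. For $j\ne0$, $t_j$ is the covariance of $X_0$ with a bounded function of the neighbors of $j$. Our uniform exponential decay shows that the sum rule passes to infinite volume. Put $R=C\log(\hh/p)/\bar m$. By~\eqref{eq:rp} and the lower bound on $m$,
\[
\sum_{|j|>R}\bigl(t_j+G(j)\bigr)\le\tfrac12\,.
\]
Hence $CR^dp\hh\ge1$, so $\bar m\le p^{1/d}\hh^C$. This settles the general bound and the case $d=2$.

Now let $\UU$ be uniformly convex, and put $\chi=\sum_jG(j)$. The Brascamp--Lieb inequality~\cite{BL} gives $\hat G(k)\le C|k|^{-2}$. Taking $k=e_1/R$, we get $\chi\le CR^2$.

For a lower bound on $\chi$, work on a large torus. For $t\le1$, (A1) gives
\[
(\log\rho_0)'(t)\le C\sum_{j\sim0}\EE(X_j\mid X_0=t)\le C\hh\,.
\]
So, with $\eta=c/\hh$, the probability $q$ that $X_0$ is within $\eta$ of a wall satisfies $q\le Cp\eta\le1/2$. Let $v$ be a smooth function with values in $[0,1]$ which vanishes at the walls, equals $1$ at distance at least $\eta$ from them, and has $|v'|\le2/\eta$. With $\cH$ the Hamiltonian, put $\Xi=\sum_i(v(X_i)\partial_i\cH-v'(X_i))$. Integration by parts gives $\EE\,\Xi=0$ and $\EE(\Xi\sum_iX_i)\ge|T|/2$, as well as
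\[
\EE\,\Xi^2=\sum_i\EE\,v'(X_i)^2+\sum_{\langle i,j\rangle}\EE\,\UU''(X_i-X_j)\bigl(v(X_i)-v(X_j)\bigr)^2\le C|T|q\eta^{-2}\,.
\]
By Cauchy--Schwarz, $\chi\ge c/(p\hh)$. Together with $\chi\le CR^2$, this gives $\bar m\le p^{1/2}\hh^C$. In the prewetting case all these upper bounds are smaller than $1$, so $\bar m=m$. \qed

\subsection{Proof of Proposition~\ref{prop:finite}}

All constants in this subsection depend only on $d$ and $\delta$. By (A3), after halving $p$, we may therefore assume that $\UU$ is finite and $C^1$.

Write $\Lambda=\Lambda_L$. For $a,s\in[0,H]$, let $\mu^{s,a}$ be the measure on $[0,H]^\Lambda$ with boundary condition $s$ and single-site potentials
\[
W_i(t)=\lambda t+\tfrac12\kappa_i(t-a)^2\,,\qquad\kappa_i=\frac p{2H}1_{\{|i|>L/2\}}\,.
\]
The quadratic term will replace the floor near the boundary, where a raised interface does not touch the floor. Note that $|W_i'|\le2$.

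Let $\cH$ be the Hamiltonian. We write $\EE_B$, $\cov_B$ and $\rho^B_i$ for quantities conditioned on the heights outside $B$. With $k=\lceil H/\delta\rceil$, put
\[
B_i=(i+\Lambda_k)\cap\Lambda\,,\qquad B_i^+=(i+\Lambda_{2k+2})\cap\Lambda\,.
\]

\subsubsection{Local estimates}

\begin{lemma}\label{lem:local}
Let $K=CH^{d+1}$, $i\in\Lambda$, $j\sim i$ and $B_i\subset B\subset\Lambda$. For all values of the heights outside $B$,
\[
\EE_B|\UU'(X_i-X_j)|\le K\,,\qquad\sup_t\rho_i^B(t)\le K\,.
\]
\end{lemma}

\begin{proof}
It suffices to take $B=B_i$. Put $c_v=\delta(|v-i|-1)_+$, and let $u_v$ be the median of the three numbers $X_v-s-c_v$, $0$ and $X_v-s+c_v$. Then $u$ vanishes outside $B$. Also $u_v\le0$ when $X_v=0$, and $u_v\ge0$ when $X_v=H$. The wall terms in~\eqref{eq:ibp} thus have a favorable sign, and $\sum_v\EE_B(u_v\partial_v\cH)\le|B|$. Consequently
\[
\sum_e\EE_B\bigl(\UU'(\nabla_eX)\nabla_eu\bigr)\le CH|B|\,.
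\]
If $|\nabla_eX|>\delta$, monotonicity of the median shows that $\UU'(\nabla_eX)\nabla_eu\ge0$. Otherwise this product is at least $-2$, because $\UU'(\delta)\le1/\delta$ and $|\nabla_eu|\le2\delta$. On the edge $\langle i,j\rangle$ we have $\nabla u=\nabla X$. The first bound follows from $\delta|\UU'(x)|\le1+x\UU'(x)$.

For the second, the total variation of $\rho_i^B$ on $[0,H]$ is at most $\EE_B|\partial_i\cH|$, and its average is $1/H$.
\end{proof}

\begin{lemma}\label{lem:cov}
Let $f$ be bounded and increasing. Let $g$ depend only on the heights in $S\subset B$, and suppose that $\rho_v^B\le K$ for all $v\in S$. Then
\[
|\cov_B(f,g)|\le4K\|g\|_\infty\sum_{v\in S}\cov_B(f,X_v)\,.
\]
\end{lemma}

\begin{proof}
Take two conditionally independent copies $X,X'$. Condition on the open edges of (A5) and on the unordered pairs $\{X_v,X'_v\}$. The signs $\epsilon_{\mathcal K}$ of $X-X'$ on the clusters $\mathcal K$ are then independent and fair. The difference $f(X)-f(X')$ is an odd increasing function of them. Let $\bar f$ be its average over the signs of the clusters which miss $S$. Revealing the remaining signs one at a time gives
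\[
\EE|\bar f|\le\EE\sum_{\mathcal K\cap S\ne\emptyset}\bar f\,\epsilon_{\mathcal K}\,,
\]
and every cluster contributes a nonnegative conditional expectation. Since $g(X)-g(X')$ depends only on these signs,
\begin{align*}
|\cov_B(f,g)|&\le\|g\|_\infty\sum_{v\in S}\EE\bigl[(f(X)-f(X'))\operatorname{sign}(X_v-X'_v)\bigr]\\
&=4\|g\|_\infty\sum_{v\in S}\cov_B(f,F_v(X_v))\,,
\end{align*}
where $F_v$ is the conditional distribution function of $X_v$. As $Kt-F_v(t)$ is nondecreasing, FKG concludes the proof.
\end{proof}

\subsubsection{From the pressure to a decay rate}

\begin{lemma}\label{lem:gap}
Suppose that, under $\mu^{s,a}$,
\begin{equation}\label{eq:hyp}
\rho_i(0)\ge p/4\qquad\text{whenever }|i|\le L/2\,.
\end{equation}
If $f$ and $g$ depend on sets at distance at least $n$, then
\[
|\cov(f,g)|\le C\exp\{-np^{1/2}H^{-C}\}\|f\|_2\|g\|_2\,.
\]
\end{lemma}

\begin{proof}
Let $M=\sum_iX_i$. For bounded increasing $f$, put $\mathcal E(f)=\sum_i\EE\cov_{B_i^+}(f,M)$. We first prove that
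\begin{equation}\label{eq:key}
\mathcal E(f)\ge pH^{-C}\cov(f,M)\,.
\end{equation}
For $i\in\Lambda$ and $j\sim i$, define the averaged forces
\[
y_i=\EE_{B_i}W_i'(X_i)-\rho_i^{B_i}(0)+\rho_i^{B_i}(H)\,,\qquad\sigma_{ij}=\EE_{B_i\cup B_j}\UU'(X_i-X_j)\,,
\]
and put $g_i=y_i+\sum_{j\sim i}\sigma_{ij}$. By~\eqref{eq:ibp}, $\EE_{B_i^+}g_i=0$. By Lemma~\ref{lem:local}, $|g_i|\le CK$. Moreover $g_i$ depends only on sites $v$ with $|v-i|\le k+2$, and these satisfy $B_v\subset B_i^+$.

In $\sum_ig_i$, the terms $\sigma_{ij}$ with $j\in\Lambda$ cancel. Those with $j\notin\Lambda$ are increasing functions. So FKG and Lemma~\ref{lem:cov} give
\begin{equation}\label{eq:upper}
\sum_i\cov(f,y_i)\le\sum_i\cov(f,g_i)=\sum_i\EE\cov_{B_i^+}(f,g_i)\le CK^2\mathcal E(f)\,.
\end{equation}

To bound the left side from below, let $r(t)=\EE(\EE_{B_i}f\mid X_i=t)$. This function is nondecreasing. With $\bar r=\EE f$,
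\[
\cov(f,y_i)=\kappa_i\cov(r(X_i),X_i)+\rho_i(0)(\bar r-r(0))+\rho_i(H)(r(H)-\bar r)\,.
\]
Now $\cov(r(X_i),X_i)\le\EE[X_i(r(X_i)-r(0))]\le H(\bar r-r(0))$. Also $\kappa_i+\rho_i(0)/H\ge p/(4H)$ at every site, by~\eqref{eq:hyp}. Therefore
\[
\cov(f,y_i)\ge\frac p{4H}\cov(\EE_{B_i}f,X_i)\ge\frac p{4H}\bigl(\cov(f,X_i)-\EE\cov_{B_i^+}(f,M)\bigr)\,,
\]
where the last step uses the law of total covariance and FKG. Summing over $i$ and using~\eqref{eq:upper} proves~\eqref{eq:key}.

Color the sites by their class modulo $4k+7$. There are $J\le CH^d$ colors, and blocks $B_i^+$ of the same color are disjoint and not adjacent. Let $\Pi_\alpha$ be the conditional expectation given the heights outside the blocks of color $\alpha$, and put $\Pi=J^{-1}\sum_\alpha\Pi_\alpha$. This operator is self-adjoint, has spectrum in $[0,1]$, and preserves increasing functions. Blocks of one color are conditionally independent, so
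\[
\cov((1-\Pi)f,M)=\mathcal E(f)/J\ge\gamma\cov(f,M)\,,\qquad\gamma=pH^{-C}\,.
\]
If $f$ is increasing and $1$-Lipschitz in each height, then $M-f$ is increasing, and FKG gives
\[
\cov(f,\Pi^tf)\le\cov(M,\Pi^tf)\le(1-\gamma)^t\cov(M,f)\,.
\]
Such functions span a dense subspace of $L^2$. Hence the spectrum of $\Pi$ on centered functions lies in $[0,1-\gamma]$.

Finally, let $f,g$ be as in the statement. Each application of $\Pi$ enlarges the support of a function by a distance at most $Ck$, and resamples only blocks which meet that support. Thus $\cov(g,\Pi^tf)=\cov(g,f)$ for all $t\le t_0=\lfloor n/(Ck)\rfloor$. It follows that $\cov(g,f)=\cov(g,P(\Pi)f)$ for every polynomial $P$ of degree $t_0$ with $P(1)=1$. Choose
\[
P(x)=\mathsf T_{t_0}\bigl(x/(1-\gamma)\bigr)\big/\mathsf T_{t_0}\bigl(1/(1-\gamma)\bigr)\,,
\]
with $\mathsf T_{t_0}$ the Chebyshev polynomial. Then $|P|\le2e^{-t_0\sqrt\gamma/2}$ on $[0,1-\gamma]$, which proves the lemma.
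\end{proof}

\subsubsection{Raising the boundary condition}

We move $(s,a)$ from $(0,0)$ to $(0,H)$, and then to $(H,H)$. We must check that~\eqref{eq:hyp} holds along the way. Put $\epsilon=\exp\{-Lp^{1/2}H^{-C}\}$.

We always have $W_i'\ge\lambda-p/2$. By (A1), the floor densities of $\mu^{0,a}$ are thus at least that of $\PP^H_{T,\lambda-p/2}$. Lowering the field increases the density at the ceiling. So~\eqref{eq:contact} shows that the floor density of $\PP^H_{T,\lambda-p/2}$ is at least $p-p/2$. On the first segment we therefore have $\rho_i(0)\ge p/2$.

On the second segment, let $f$ be a fixed function of the heights in $\Lambda_{\lfloor L/2\rfloor+k+1}$. Then
\[
\frac{\dd}{\dd s}\mu^{s,H}(f)=\sum_{i\in\Lambda,\,j\notin\Lambda,\,j\sim i}\cov(f,\UU'(X_i-s))=\sum_{i\in\Lambda,\,j\notin\Lambda,\,j\sim i}\cov(f,\sigma_{ij})\,.
\]
As long as~\eqref{eq:hyp} holds, Lemmas~\ref{lem:local} and~\ref{lem:gap} bound this derivative by $H^CL^d\epsilon\|f\|_\infty$. Apply this to $f=\rho_i^{B_i}(0)$, with $|i|\le L/2$. This function does not depend on $s$, is bounded by $K$, and has expectation $\rho_i(0)$. Our assumption on $L$ ensures that
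\[
H^CL^d\epsilon<\min(p/4,L^{-3d})\,.
\]
So, up to the first time at which~\eqref{eq:hyp} could fail, $\rho_i(0)$ has changed by less than $p/4$. By continuity, \eqref{eq:hyp} holds on the whole segment.

Now take $f=1_{\{X_0>t\}}$. On the first segment, $\frac{\dd}{\dd a}\mu^{0,a}(f)=\sum_i\kappa_i\cov(f,X_i)$, and Lemma~\ref{lem:gap} applies again. Altogether,
\[
\mu^{H,H}(f)-\mu^{0,0}(f)\le H^CL^d\epsilon\le L^{-3d}\,.
\]
By (A1), $\mu^{0,0}\preceq\PP^{0,H}_{L,\lambda}\preceq\PP^{H,H}_{L,\lambda}\preceq\mu^{H,H}$. This proves the proposition. \qed

\subsection{Proof of Proposition~\ref{prop:free}}

Cut $T$ along a grid of hyperplanes of spacing $b$. A \emph{block} $B$ is a component of the complement of the grid, and $\partial B$ is the set of sites adjacent to it. Let $F_B(\tau)$ be minus the logarithm of its partition function with boundary condition $\tau$. This is a convex function. Let $|\psi|_B$ be the oscillation of $\psi$ over the $2d$ centers of the faces of $B$.

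\subsubsection{Strict convexity after decimation}

If $\UU$ is finite, take $b=2$, so that blocks are single sites. For $k=1,2$, let $\mathcal U_k=\{\tau:\osc\tau\le R-k\}$.

If $\UU$ is hard, rescale the heights so that its domain has endpoints $\pm1$. Take $b\ge16$ even and $0<\eta\le1/(db)$. With $\|\cdot\|$ the $\ell^1$ norm, let $\mathcal U_k$ be the set of $\tau$ such that, for all $y,y'\in\partial B$,
\[
|\tau_y-\tau_{y'}|\le(1-k\eta)\|y-y'\|\,,
\]
\[
|\tau_y-\tau_{y'}|\le\|y-y'\|-10k\quad\text{if }\|y-y'\|\ge b/4\,.
\]

In both cases, call $B$ \emph{good} if $X|_{\partial B}\in\mathcal U_2$, and \emph{bad} otherwise. Given $\varepsilon>0$, the parameters can be chosen so that, for every family $\mathcal B$ of blocks,
\begin{equation}\label{eq:bad}
\nu(\text{all blocks of }\mathcal B\text{ are bad})\le\varepsilon^{|\mathcal B|}\,.
\end{equation}
For finite $\UU$ this is immediate from~\eqref{eq:edges}, with $R$ large. For hard $\UU$, a bad block has one of two defects. Either its closed cube contains an edge with $|\nabla X|>1-2\eta$. Or it contains a geodesic of length at least $b/4$, fixed in advance for each pair $y,y'$, on half of whose edges $|\nabla X|\ge1-160/b$. Pass to a subfamily of blocks with disjoint closed cubes and the same defect. By~\eqref{eq:edges}, the two defects cost respectively $Cb^d\theta(1-2\eta)$ and $C^b\theta(1-160/b)^{b/8}$ per block. Choose $b$ large and then $\eta$ small. We fix the parameters, with $\varepsilon$ a small constant.

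\begin{lemma}\label{lem:convex}
On $\mathcal U_1$, the second derivative of $F_B$ in any direction $\psi$ is at least $c|\psi|_B^2$, in the sense of distributions.
\end{lemma}

\begin{proof}
It is enough to prove this uniformly for the approximations $\UU_n$ of (A3), with $n$ large. Each $z\in\partial B$ has a single neighbor $x$ in $B$. Since $F_B$ is invariant under adding constants, its Hessian is $\sum_{\{z,z'\}}c_{zz'}(\psi_z-\psi_{z'})^2$, where
\[
c_{zz'}=\cov_B\bigl(\UU_n'(X_x-\tau_z),\UU_n'(X_{x'}-\tau_{z'})\bigr)\,.
\]
By (A5), for two independent copies,
\begin{equation}\label{eq:czz}
2c_{zz'}=\EE\Bigl[\bigl(\UU_n'(X_x-\tau_z)-\UU_n'(X'_x-\tau_z)\bigr)\bigl(\UU_n'(X_{x'}-\tau_{z'})-\UU_n'(X'_{x'}-\tau_{z'})\bigr);\,x\leftrightarrow x'\Bigr]\,.
\end{equation}
The integrand is nonnegative. We must show that $c_{zz'}\ge c$ when $z,z'$ are centers of faces. The partition function is bounded above, so it suffices to exhibit enough unnormalized weight.

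If $\UU$ is finite, then $x=x'$. Choose $t_0>0$ with $\UU(t_0)>0$, and restrict~\eqref{eq:czz} to $X_x\in\max\tau+t_0+[0,1]$ and $X'_x\in\min\tau-[0,1]$.

If $\UU$ is hard, put $\eta'=\eta/10$ and
\[
\phi^+_v=\min_{y\in\partial B}\bigl(\tau_y+(1-\eta')\|v-y\|\bigr)\,,\qquad\phi^-_v=\max_{y\in\partial B}\bigl(\tau_y-(1-\eta')\|v-y\|\bigr)\,.
\]
Both extend $\tau$ and have gradients at most $1-\eta'$. They have two further properties.

(a) Suppose that $v$ is at distance $j\in\{1,2\}$ from a face, and that its projection $\bar v$ on this face is the center or a neighbor of it. Then $\phi^\pm_v=\tau_{\bar v}\pm j(1-\eta')$. Indeed, the first condition defining $\mathcal U_1$ handles the sites $y$ on that face, and the second handles all the others.

(b) Suppose that $v$ lies on an axis through the center of $B$, at distance at least $2$ from $\partial B$. Then $\phi_v^+-\phi_v^-\ge3$. To see this, let $y,y'$ be the two optimizers. If $\|y-y'\|\ge b/4$, use the second condition. Otherwise the first condition gives the lower bound
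\[
(1-\eta')\bigl(\|v-y\|+\|v-y'\|-\|y-y'\|\bigr)\,.
\]
The bracket is at least $4$ if $y,y'$ lie on the same face. If they do not, one of them is at distance at least $b/2$ from $v$, and the bracket is at least $b/4$.

Now restrict~\eqref{eq:czz} as follows. Keep $X'$ within $\eta'/4$ of $\phi^-$. Keep $X$ within $\eta'/4$ of $\phi^+$, except at $x$ and $x'$. Let $X_x-\tau_z$ and $X_{x'}-\tau_{z'}$ range over $[1-\eta',1+\eta']$. By (a), all other gradients of $X$ and $X'$ are at most $1-\eta'/2$, and $X'_x<\tau_z$, $X'_{x'}<\tau_{z'}$.

Join $x$ to $x'$ along the axes. By (b), each edge $\langle v,v'\rangle$ of this path can be oriented so that $X_v-X'_{v'}\ge3/2$. Since $w_n(3/2)\to0$, it is open with probability at least $1/2$. Therefore
\[
c_{zz'}\ge c\Bigl(\int_{1-\eta'}^{1+\eta'}\UU_n'w_n\Bigr)^2=c\bigl(w_n(1-\eta')-w_n(1+\eta')\bigr)^2\ge c\,.\qedhere
\]
\end{proof}

Let $\Phi(t)=t^2\wedge t$. For configurations $a,X$ of finite energy, put $\psi=X-a$ and
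\[
D(a,X)=\sum_{B\text{ good for }a}\Phi(|\psi|_B)\,.
\]

\begin{lemma}\label{lem:transport}
For every event $E$, $\ \int\inf_{X\in E}D(a,X)\,\nu(\dd a)\le C\log(1/\nu(E))$.
\end{lemma}

\begin{proof}
By inner regularity we may take $E$ compact, and then replace it by its projection on the heights of the grid. Let $e^{-F}$ be the density of these heights. Up to a constant, $F$ is the sum of the $F_B$ and of the convex interactions along the grid.

Let $B$ be good for $a$, and put $f(x)=F_B(a+x\psi)$. By Lemma~\ref{lem:convex}, $f''\ge c|\psi|_B^2$ on $[0,x_0]$, where $x_0=\min(1/2,c/\osc_{\partial B}\psi)$. This oscillation equals $|\psi|_B$ if $\UU$ is finite, and is bounded if $\UU$ is hard. For $t\le x_0/2$, we get
\[
(1-t)f(0)+tf(1)-f(t)\ge t\int_{(t,x_0)}(1-x)f''(\dd x)\ge ct\,\Phi(|\psi|_B)\,.
\]
Fix a compact set $\mathcal A$, and let $\Delta(a)=1_{\mathcal A}(a)\inf_{X\in E}D(a,X)$. For $t$ small enough, all $a$ and all $X\in E$,
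\[
F((1-t)a+tX)\le(1-t)F(a)+tF(X)-ct\Delta(a)\,.
\]
The Pr\'ekopa--Leindler and Jensen inequalities give
\[
1\ge\Bigl(\int e^{ct\Delta/(1-t)}\dd\nu\Bigr)^{1-t}\nu(E)^t\ge\exp\Bigl\{ct\int\Delta\,\dd\nu\Bigr\}\nu(E)^t\,.
\]
Let $\mathcal A$ increase to the whole space.
\end{proof}

\subsubsection{Paths of good blocks}

Identify each block with the center of its first face, and place the grid so that these centers form $\cC$. We regard $\cC$ as a lattice with steps of length $b$. Adjacent blocks share a face center. Hence $\sum_e\Phi(|\nabla_e\psi|)\le CD(a,X)$, the sum being over the edges of $\cC$ which join blocks that are good for $a$. The same inequality holds locally.

Let $\pi$ be a probability measure on paths $\omega$ of $\cC$ contained in a cube $Q$ of side $r\in[b,cN]$. Write $\omega^\pm$ for the endpoints, and put
\[
g(v)=\pi(\omega\ni v)\,,\qquad\mathcal G=\sum_vg(v)^2\,.
\]

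\begin{lemma}\label{lem:paths}
For all $a$ in a set of $\nu$-probability at least $0.9$, there is a set $\Omega$ of paths with $\pi(\Omega)\ge0.99$ such that, for every $X$,
\begin{equation}\label{eq:paths}
\int_\Omega|\psi_{\omega^+}-\psi_{\omega^-}|\,\pi(\dd\omega)\le C\sqrt{\mathcal GD_Q}+CD_Q\,.
\end{equation}
Here $D_Q$ is the part of $D(a,X)$ coming from blocks within distance $Cr$ of $Q$. If $|\nabla_e\psi|\le\beta$ on all edges of $\cC$, with $\beta\ge1$, the right side can be replaced by $C\sqrt{\beta\mathcal GD_Q}$.
\end{lemma}

\begin{proof}
Measure distances in units of $b$. If $v$ is bad for $a$, let $R(v)$ be one plus the radius, seen from $v$, of its $*$-connected bad cluster. Otherwise let $R(v)=0$. By~\eqref{eq:bad}, $\nu(R(v)\ge n)\le(3^d\varepsilon)^n$ for $n\ge1$.

Call $u$ \emph{free} if $|u-v|>R(v)$ for every bad $v\in Q$, and let $\Omega$ be the set of paths with free endpoints. If $\varepsilon$ is small, then with probability at least $0.95$ we have both $\pi(\Omega)\ge0.99$ and $R(v)\le r/b$ for all $v\in Q$.

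Let $\omega\in\Omega$. For each bad cluster that $\omega$ meets, replace the piece between its first entrance and its last exit by a path in the exterior boundary of the cluster. This is possible by (A6), since the endpoints are free. After erasing loops, we obtain a path of good blocks with the same endpoints. The $\pi$-measure $\hat g(u)$ of the paths in $\Omega$ whose modification visits $u$ satisfies $\hat g(u)\le1$ and
\[
\hat g(u)\le\sum_vg(v)1_{\{|u-v|\le R(v)\}}\,.
\]
By the Minkowski and Young inequalities, the sum over $u$ of the squares of the right side has expectation at most $C\mathcal G$. So $\sum_u\hat g(u)^2\le C\mathcal G$, outside an event of probability $0.05$.

Write $\psi_{\omega^+}-\psi_{\omega^-}$ as a sum along the modified path, and integrate. On the edges with $|\nabla_e\psi|\le1$ use Cauchy--Schwarz, and on the others use $\hat g\le1$. This gives~\eqref{eq:paths}. For the last claim, use Cauchy--Schwarz on all edges, with $t^2\le\beta\Phi(t)$ for $t\le\beta$.
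\end{proof}

\subsubsection{Conclusion}

\emph{First statement.} We may assume that $r\ge b$. Join $i_k$ to a uniformly chosen site of $\cC\cap Q_k$, and then to $j_k$, along discretized straight lines. Then
\[
g(v)\le C(1+|v-i_k|)^{1-d}+C(1+|v-j_k|)^{1-d}\,,
\]
so $\mathcal G\le C\log r$. With probability at least $0.4$, Lemma~\ref{lem:paths} applies to $a$ and $a_{i_k}\le a_{j_k}$. In that case $X_{i_k}-X_{j_k}>t$ forces $D_{Q_k}\ge ct$. Each block contributes to a bounded number of the $D_{Q_k}$. The integral in Lemma~\ref{lem:transport} is therefore at least $ctn$.

\emph{Second statement.} Single gradients have exponential tails by~\eqref{eq:edges}, and any two sites are joined by boundedly many steps of length at most $cN$. The bound $C\log r$ thus follows from the first statement and a union bound.

Let $\UU$ be hard and $d\ge3$. It suffices to show that $\nu(X_i-X_j>t)\le e^{-ct^d}$ for $|i-j|\le r\le cN$ and $C\le t\le Cr$, since larger differences are impossible. Use the same paths, but with endpoints chosen uniformly in $\cC$ within distance $ct$ of $i$ and of $j$. Now $\mathcal G\le Ct^{2-d}$. If $a_i\le a_j$ and $X_i-X_j>t$, the constraint on the gradients gives $|\psi_{\omega^+}-\psi_{\omega^-}|\ge t/2$ for every path. Lemma~\ref{lem:paths}, with $\beta=C$, gives $D\ge ct^d$. Apply Lemma~\ref{lem:transport}.

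\emph{Third statement.} Use the straight paths from $i$ to $i+u$, with $i$ uniform in $\cC\cap\Lambda_L$. Then $\mathcal G\le CL^{2-d}$. With probability at least $0.8$, Lemma~\ref{lem:paths} applies to $a$ and $\osc_Ta\le s/100$. If $Y\ge s/4$ and $\osc_TX\le s$, the left side of~\eqref{eq:paths} is then at least $s/5$. Taking $\beta=2s$, we get $D\ge csL^{d-2}$. Apply Lemma~\ref{lem:transport} once more. \qed

\appendix
\section{Some tools}

Boundary conditions are always assumed to give a positive partition function.

\medskip\noindent
\textbf{(A1) Monotonicity.} Since $\UU$ is convex, the finite-volume measures with single-site potentials and walls satisfy the FKG lattice condition. So they are positively associated, also after conditioning on any set of heights~\cite{KR}. They increase stochastically when the boundary condition, the floor or the ceiling is raised, or when a nonincreasing single-site potential is added. In particular, a box measure with zero boundary condition is dominated by the measure on any larger torus.

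The conditional law of one height is monotone in its neighbors in the likelihood ratio order. Its density at $0$ is therefore a decreasing function of the neighbors, bounded by $C$ in the models of Theorems~\ref{thm:main} and~\ref{thm:slab}. Lowering the boundary condition, or adding nondecreasing potentials, increases $\rho_i(0)$ and decreases $\rho_i(H)$.

\medskip\noindent
\textbf{(A2) Log-concavity.} Let $0<t<1$, and let $f,g,h\ge0$ satisfy $h((1-t)x+ty)\ge f(x)^{1-t}g(y)^t$. The Pr\'ekopa--Leindler inequality states that $\int h\ge(\int f)^{1-t}(\int g)^t$; see~\cite{BL}. In particular, marginals of log-concave functions are log-concave. A nonnegative log-concave variable with mean $h$ exceeds $t$ with probability at most $e^{1-t/h}$.

\medskip\noindent
\textbf{(A3) Smoothing and integration by parts.} The functions $\UU_n(x)=\inf_y(\UU(y)+n(x-y)^2)$ are even and convex, have Lipschitz derivatives, and increase to $\UU$. Put $w_n=e^{-\UU_n}$. In a fixed finite volume, partition functions, probabilities and the densities at the walls converge by dominated convergence. For a $C^1$ Hamiltonian $\cH$,
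\begin{equation}\label{eq:ibp}
\EE(f\,\partial_i\cH)=\EE(\partial_if)+\rho_i(0)\EE(f\mid X_i=0)-\rho_i(H)\EE(f\mid X_i=H)\,.
\end{equation}
The last term is absent when there is no ceiling. On the torus $\sum_i\partial_i\cH=\lambda|T|$. Taking $f=1$ gives
\begin{equation}\label{eq:contact}
\rho_0(0)-\rho_0(H)=\lambda\,.
\end{equation}
Taking $f=X_0$ gives $\sum_jt_j=1$, where
\begin{equation}\label{eq:sumrule}
t_j=\rho_0(0)\bigl(\EE X_0-\EE(X_0\mid X_j=0)\bigr)+\rho_0(H)\bigl(\EE(X_0\mid X_j=H)-\EE X_0\bigr)\,.
\end{equation}
Both identities extend to general $\UU$ by approximation. For $j\ne0$, we have $t_j=\cov(X_0,\rho_j^{\{j\}}(H)-\rho_j^{\{j\}}(0))$.

\medskip\noindent
\textbf{(A4) Reflection positivity.} The torus measures, and their limits, are reflection positive with respect to hyperplanes of sites~\cite{Bi}. If $\vartheta$ is such a reflection and $f,g$ depend on opposite closed halves, then
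\begin{equation}\label{eq:CS}
\cov(f,g)^2\le\cov(f,\vartheta f)\cov(g,\vartheta g)\,.
\end{equation}
Suppose that $T$ is cut into $M$ cubes, with an even number in each direction, and let $E_Q$ be events determined by distinct closed cubes. The chessboard estimate states that $\PP(\bigcap_QE_Q)\le\prod_Q\PP(\hat E_Q)^{1/M}$. Here $\hat E_Q$ is the intersection of all $M$ reflected copies of $E_Q$.

As in~\cite{MaP}, it follows that, for every set $\mathcal F$ of edges,
\begin{equation}\label{eq:edges}
\nu(|\nabla_eX|\ge t,\ \forall e\in\mathcal F)\le\theta(t)^{|\mathcal F|}\,,\qquad\theta(t)=C\Bigl(\int_t^\infty w\Bigr)^c\,.
\end{equation}
Indeed, keep a fixed fraction of the edges, all parallel and with the same transverse parities, and use unit cubes. The reflected copies of one edge contain a forest with at least $2^{-d}|T|$ edges. Extend it to a spanning tree, bound the other factors $w$ by $1$, integrate along the tree, and use $Z_T\ge c^{|T|}$.

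\medskip\noindent
\textbf{(A5) Cluster swapping}~\cite{Sh}\textbf{.} Let $X,X'$ be independent, and satisfy the same Gibbs specification in a finite set $\Lambda$. Given $X,X'$, open the edges independently with probabilities $(1-r_{ij})_+$, where
\[
r_{ij}=\frac{w(X_i-X'_j)\,w(X'_i-X_j)}{w(X_i-X_j)\,w(X'_i-X'_j)}\,.
\]
By convexity, $X-X'$ has the same strict sign at the two ends of an open edge. In the joint density, a closed edge carries the minimum of the numerator and the denominator, and an open edge carries their difference. Exchanging $X$ and $X'$ on an open cluster contained in $\Lambda$ therefore preserves the joint law.

Consequently, the laws of $X$ and $X'$ on $S\subset\Lambda$ are at total variation distance at most $\PP(S\leftrightarrow\Lambda^{\rm c})$. If $X,X'$ have the same law, $f$ depends on $S$ and $g$ depends on $\Lambda^{\rm c}$, then
\begin{equation}\label{eq:covswap}
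\cov(f,g)=\tfrac12\EE\bigl[(f(X)-f(X'))(g(X)-g(X'));\,S\leftrightarrow\Lambda^{\rm c}\bigr]\,.
\end{equation}
In a finite volume with equal boundary conditions, the same formula holds with the event that the supports of $f$ and $g$ are connected.

Finally, for any two boundary conditions with values in $[0,s]$,
\begin{equation}\label{eq:cross}
\PP(0\leftrightarrow\Lambda^{\rm c})\le4\sup_t\bigl|\PP^s(X_0>t)-\PP^0(X_0>t)\bigr|\,.
\end{equation}
To see this, note that $1-r_{ij}$ is nondecreasing in $X$ and nonincreasing in $X'$ on the set $\{X_i\ge X_i',\,X_j\ge X_j'\}$. For $\UU_n$ this follows by differentiation, and it passes to the limit. By (A1), the probability of an open path from $0$ to $\Lambda^{\rm c}$ on which $X>X'$ is thus largest for the boundary conditions $(s,0)$. For these, swapping shows that it equals $2\PP(X_0>X'_0)-1$, which is at most twice the supremum in~\eqref{eq:cross}. Paths on which $X<X'$ are treated symmetrically.

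\medskip\noindent
\textbf{(A6) Boundaries}~\cite{Ti}\textbf{.} Call two sites $*$-adjacent if they are at distance $1$ in the supremum norm, and let $S\subset\Z^d$ be finite and $*$-connected. Its exterior boundary consists of the sites outside $S$ which are $*$-adjacent to $S$ and can be joined to infinity by a nearest-neighbor path avoiding $S$. This set is connected for the nearest-neighbor adjacency.

\begin{thebibliography}{99}
\small
\bibitem{AHP} M. Aizenman, M. Harel, R. Peled. Exponential decay of correlations in the 2D random field Ising model. \emph{J. Stat. Phys.} 180 (2020).
\bibitem{Bi} M. Biskup. Reflection positivity and phase transitions in lattice spin models. \emph{Lecture Notes in Math.} 1970 (2009).
\bibitem{BoL} S. Bobkov, M. Ledoux. From Brunn--Minkowski to Brascamp--Lieb and to logarithmic Sobolev inequalities. \emph{Geom. Funct. Anal.} 10 (2000).
\bibitem{BL} H. Brascamp, E. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. \emph{J. Funct. Anal.} 22 (1976).
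\bibitem{BLL} H. Brascamp, E. Lieb, J. Lebowitz. The statistical mechanics of anharmonic lattices. \emph{Bull. Inst. Internat. Statist.} 46 (1975).
\bibitem{BEF} J. Bricmont, A. El Mellouki, J. Fr\"ohlich. Random surfaces in statistical mechanics: roughening, rounding, wetting. \emph{J. Stat. Phys.} 42 (1986).
\bibitem{Ca} T. Carne. A transmutation formula for Markov chains. \emph{Bull. Sci. Math.} 109 (1985).
\bibitem{GH} D. Gosset, Y. Huang. Correlation length versus gap in frustration-free systems. \emph{Phys. Rev. Lett.} 116 (2016).
\bibitem{HV} O. Hryniv, Y. Velenik. Universality of critical behaviour in a class of recurrent random walks. \emph{Probab. Theory Related Fields} 130 (2004).
\bibitem{IOSV} D. Ioffe, S. Ott, S. Shlosman, Y. Velenik. Critical prewetting in the 2d Ising model. \emph{Ann. Probab.} 50 (2022).
\bibitem{ISV} D. Ioffe, S. Shlosman, Y. Velenik. An invariance principle to Ferrari--Spohn diffusions. \emph{Comm. Math. Phys.} 336 (2015).
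\bibitem{KR} S. Karlin, Y. Rinott. Classes of orderings of measures and related correlation inequalities I. \emph{J. Multivariate Anal.} 10 (1980).
\bibitem{Kl} B. Klartag. Concentration of measures supported on the cube. \emph{Israel J. Math.} 203 (2014).
\bibitem{Li} R. Lipowsky. Critical effects at complete wetting. \emph{Phys. Rev. B} 32 (1985).
\bibitem{MaP} A. Magazinov, R. Peled. Concentration inequalities for log-concave distributions with applications to random surface fluctuations. \emph{Ann. Probab.} 50 (2022).
\bibitem{MO} F. Martinelli, E. Olivieri. Approach to equilibrium of Glauber dynamics in the one phase region I. \emph{Comm. Math. Phys.} 161 (1994).
\bibitem{Mau} B. Maurey. Some deviation inequalities. \emph{Geom. Funct. Anal.} 1 (1991).
\bibitem{MS} O. McBryan, T. Spencer. On the decay of correlations in $SO(n)$-symmetric ferromagnets. \emph{Comm. Math. Phys.} 53 (1977).
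\bibitem{MiP} M. Mihailescu, R. Peled. Entropic repulsion to the middle layer. arXiv:2609.07578 (2026).
\bibitem{Sa1} H. Sakagawa. Bounds on the mass for the high dimensional Gaussian lattice field between two hard walls. \emph{J. Stat. Phys.} 129 (2007).
\bibitem{Sa2} H. Sakagawa. Confinement of the two dimensional discrete Gaussian free field between two hard walls. \emph{Electron. J. Probab.} 14 (2009).
\bibitem{Sh} S. Sheffield. Random surfaces. \emph{Ast\'erisque} 304 (2005).
\bibitem{Ti} \'A. Tim\'ar. Boundary-connectivity via graph theory. \emph{Proc. Amer. Math. Soc.} 141 (2013).
\bibitem{V} Y. Velenik. Entropic repulsion of an interface in an external field. \emph{Probab. Theory Related Fields} 129 (2004).
\bibitem{Wi} D. Wilson. Mixing times of lozenge tiling and card shuffling Markov chains. \emph{Ann. Appl. Probab.} 14 (2004).
\end{thebibliography}

\end{document}
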